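\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Int}{\operatorname{int}}
\numberwithin{equation}{section}
\title[Twisting parallel annuli and non-isotopy]
{Twisting parallel annuli and a short proof of Moishezon's non-isotopy theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Moishezon's theorem that $\CP^2$ contains infinite
families of pairwise non-isotopic symplectic curves with the same degree and
the same numbers of cusps and nodes. The examples come from the curves
$f^3+g^2=0$ by an explicit twist. They are told apart by van Kampen's
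theorem and a calculation with $2\times 2$ matrices.
\end{abstract}

\maketitle

\section{Introduction}

The symplectic isotopy problem asks how far a symplectic curve in $\CP^2$ is
determined, up to isotopy, by its degree and its singularities. In this paper
a {\it symplectic curve} is a compact subset of $\CP^2$ which, away from
finitely many points, is a smooth surface symplectic for the Fubini-Study form
$\omega$, and which near each of these points is a complex curve with a node
or an ordinary cusp. It is {\it irreducible} if its smooth part is connected.

In the absence of cusps the known results are uniqueness statements. Siebert
and Tian \cite{ST} showed that smooth symplectic curves of degree at most 17
are isotopic to complex curves. A recent preprint \cite{Nodal} announces that
nodal curves of any degree are classified by the degrees and the numbers of
nodes of their components.

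In other 4-manifolds, Fintushel and Stern \cite{FS} and Smith \cite{Smith}
obtained infinitely many homologous, non-isotopic symplectic surfaces by
braiding parallel copies of one surface. When cusps are allowed, infinite
families exist in $\CP^2$ itself. This is due to Moishezon, and we state it in
the form given to it by Auroux, Donaldson and Katzarkov
\cite[Theorem 1.1]{ADK}.

\begin{theorem}[Moishezon \cite{M}]\label{thm:M}
For every $m$ in some infinite set $\mathcal{N}$ of positive integers, one can
find integers $\rho_m,d_m$ and symplectic curves $S_{m,k}\subset\CP^2$
$(k\ge 0)$, all of degree $m$ with $\rho_m$ cusps and $d_m$ nodes, no two of
which are smoothly isotopic.
\end{theorem}

Moishezon's proof computes the fundamental groups of the complements, and
depends on the braid monodromy of the branch curves of generic polynomial maps
$\CP^2\to\CP^2$. The proof in \cite{ADK} passes to branched covers. It
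identifies a braiding of the branch curve with a Luttinger surgery on the
cover, finds the effect of this surgery on the canonical and symplectic
classes, evaluates the holonomy term which appears, and shows that the surgery
torus is primitive in homology.
\medskip

Our purpose is to give a proof that needs neither braid monodromy
factorizations nor branched covers. Since isotopic curves have homeomorphic
complements, Theorem \ref{thm:M} follows from the next statement.

\begin{theorem}\label{thm:main}
For every $n\ge 3$ there is an infinite sequence of irreducible symplectic
curves of degree $6n$ in $\CP^2$, with $6n^2$ cusps and no other singular
points, whose complements have pairwise non-isomorphic fundamental groups.
\end{theorem}

These are not Moishezon's curves, but their degrees include all the degrees
$9p(p-1)$ obtained in \cite{ADK}. Examples with nodes as well as cusps, in
every degree $m>18$, are given in Remark \ref{rem:nodes}.

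The proof starts from a curve $C$ containing four parallel annuli, and twists
them $k$ times around each other. This makes the $k$-th power of a certain
element $c$ of $G=\pi_1(\CP^2-C)$ commute with four meridians, and changes the
group in no other way. A given finite group does not detect the new relations
when $k$ is a multiple of its order. On the other hand, for each $k\ge1$ some
group $PSL_2(\Z/q)$ does detect them. Hence infinitely many different groups
occur. The group $G$ itself is never computed.

Several ingredients come from earlier work. Placing a cuspidal curve close to
several members of a pencil and braiding along an annulus is the construction
of \cite[\S\S 3--4]{ADK}. Shrinking a braided surface to make it symplectic is
a standard device (see e.g.\ \cite{AK}). The use of a twist to add relations
to the group of the complement goes back to Moishezon \cite{M}; see
\cite{Artal} for an account. It was developed in terms of braid factorizations
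by Kulikov \cite{Ku}, and recently by Suciu \cite{Su}, who twists unions of
quartics in a pencil by arbitrary braids and computes the resulting groups.
Our Proposition \ref{prop:group} is a statement of the same kind, with a direct
proof. The curves $f^3+g^2=0$ and their relation to
$PSL_2(\Z)\simeq\Z/2*\Z/3$ go back to Zariski \cite{Z}; see also Oka
\cite{Oka}. What we add is a choice of curve and of twist for which each step
is short, and the counting argument that replaces the calculation of the
groups.

The twist and its effect on the fundamental group are described in \S 2. In
\S 3 we construct the curve $C$ and prove Theorem \ref{thm:main}.

\section{Twisting parallel annuli}

\subsection{The twisting construction}

Fix $n\ge 3$, and identify $\C^2$ with the chart $\{[x:y:1]\}$ of $\CP^2$. The
affine Fermat curve
$$\Sigma=\{x^n+y^n=1\}\subset\C^2$$
is smooth and connected, of genus $(n-1)(n-2)/2\ge 1$. It therefore contains a
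closed annulus $A\simeq S^1\times[0,1]$ that does not separate it. Let
$s:A\to[0,1]$ be the second coordinate, and let $p_t=(1,t)\in A$ for
$t\in[0,1]$. Choose a path $\delta$ from $p_0$ to $p_1$ in $\Sigma-\Int A$.
Choose also a closed ball $K\subset\C^2$ containing all the points $\lambda p$
with $p\in A\cup\delta$ and $|\lambda|\le 2$.

Let $0<\epsilon<\frac12$. Consider the rectangle
$D=\{|\mathrm{Re}\,w|\le 1,\ |\mathrm{Im}\,w|\le \frac23\}\subset\C$, and let
$L=D\cup[1,1/\epsilon]$ be the same rectangle with a segment attached. Define
$u:\C^2\to\C$ and $\Phi:\Sigma\times L\to\C^2$ by
$$u=\frac{1-x^n-y^n}{\epsilon},\qquad \Phi(p,w)=(1-\epsilon w)^{1/n}\,p,$$
using the principal $n$-th root. Then $u(\Phi(p,w))=w$. For $w\neq1/\epsilon$
the map $\Phi(\cdot,w)$ rescales $\Sigma$ onto the level set $\{u=w\}$, while
$\Phi(p,1/\epsilon)=0$ for all $p$. In particular $\Phi$ identifies
$A\times D$ with a subset $W=\Phi(A\times D)$ of $K$.

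Two of the roots of $w^6+1$, namely $\pm i$, lie outside $L$. The other four
lie in $\Int D$, and we denote their set by $Z$:
$$\zeta_1=e^{\pi i/6},\quad \zeta_2=e^{5\pi i/6},\quad
\zeta_3=e^{7\pi i/6},\quad \zeta_4=e^{11\pi i/6}.$$
Call a symplectic curve $C$ {\it adapted} if
$C\cap K=\{u^6+1=0\}\cap K$. For such a curve,
\begin{equation}\label{eq:adapted}
\Phi(p,w)\in C\iff w\in Z\qquad (p\in A\cup\delta,\ w\in L).
\end{equation}
Thus $0\notin C$, and $C\cap W$ consists of the four parallel annuli
$\Phi(A\times\{\zeta_j\})$.

For $k\ge1$, let $\gamma_k$ be the loop in $\C^*$ which runs along the real
axis from $1$ to $1/(2k)$, goes $k$ times around the circle of radius $1/(2k)$
centered at $0$, and returns to $1$ along the real axis. Its length is less
than $2+\pi$. We can therefore parametrize it by a smooth map
$\gamma_k:[0,1]\to\C^*$, constant near $0$ and $1$, with $|\gamma_k'|\le 6$.
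Let $\gamma_0$ be the constant loop at $1$. For every $t$, the four points
$\gamma_k(t)\zeta_j$ are distinct and lie in $\Int D$.

\begin{definition}
Given an adapted curve $C$ and an integer $k\ge0$, let $C_k$ be the result of
replacing $C\cap W$ by the images of the four maps
$$\phi_{k,j}:A\to W,\qquad \phi_{k,j}(p)=\Phi\bigl(p,\gamma_k(s(p))\,\zeta_j\bigr).$$
In particular $C_0=C$.
\end{definition}

\begin{proposition}\label{prop:sympl}
If $\epsilon$ is small enough, then for every adapted curve $C$ and every $k$,
the set $C_k$ is a symplectic curve with the same degree and the same
singularities as $C$. It is irreducible if $C$ is.
\end{proposition}

\proof
The four new annuli are disjoint and embedded, and they agree with the old ones
near their boundaries. So the singular points are unchanged, and the smooth
parts of $C_k$ and $C$ are diffeomorphic. We have
$$\phi_{k,j}(p)=\bigl(1-\epsilon\,\gamma_k(s(p))\,\zeta_j\bigr)^{1/n}\,p,$$
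with $|\gamma_k|\le1$ and $|\gamma_k'|\le6$. As $\epsilon\to0$, this map
therefore tends to the inclusion $A\to\C^2$ in the $C^1$ norm, uniformly in
$k$. Since $A$ is a compact piece of a complex curve, $\phi_{k,j}^*\omega$ is a
positive area form for all $k$ and $j$ once $\epsilon$ is small. Finally, $D$
is convex, so $\phi_{k,j}$ is homotopic to $\phi_{0,j}$ relative to
$\partial A$, and $C_k$ is homologous to $C$.
\endproof

We fix such an $\epsilon$ for the rest of the paper.

\subsection{Effect on the fundamental group}

Let $\xi_j$ be the loop in $L-Z$ which runs along the real axis from
$1/\epsilon$ to $0$, continues straight towards $\zeta_j$, circles it
counterclockwise, and comes back the same way. The loops $\xi_1,\dots,\xi_4$
freely generate $\pi_1(L-Z,1/\epsilon)=\pi_1(D-Z,1)$, and their product
$\xi_1\xi_2\xi_3\xi_4$ is the class of $\partial D$.

Let $C$ be an adapted curve. Put $G_k=\pi_1(\CP^2-C_k,0)$ and $G=G_0$. Let
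$\mu_j\in G$ be the class of the loop $\Phi(p_0,\xi_j)$, and let
$c=\mu_1\mu_2\mu_3\mu_4$.

\begin{proposition}\label{prop:group}
$G_k$ is isomorphic to the quotient of $G$ by the relations
$$c^k\mu_j=\mu_j\,c^k\qquad (j=1,\dots,4).$$
\end{proposition}

\proof
The space $\CP^2-C_k$ is obtained by gluing $W-C_k$ to
$Y=\CP^2-(C\cup\Int W)$ along $\partial W-C$. All three pieces are connected,
and $Y$ does not depend on $k$.

First consider $Y$. If $p\in\delta$ then $p\notin\Int A$, so by
\eqref{eq:adapted} the loop $\Phi(p,\xi_j)$ lies in $Y$. Its base point is the
origin, whatever $p$ is. Moving $p$ along $\delta$ gives
\begin{equation}\label{eq:slide}
[\Phi(p_0,\xi_j)]=[\Phi(p_1,\xi_j)]\quad\text{in }\pi_1(Y,0).
\end{equation}
We denote this class by $\mu_j$ also, and the product of the four classes by
$c$.

Next consider $W$. We have $W-C_k\simeq S^1\times(V-T_k)$, where $V$ is the
3-ball $[0,1]\times D$ and $T_k$ is the braid with strands
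$t\mapsto(t,\gamma_k(t)\zeta_j)$. Likewise
$\partial W-C\simeq S^1\times(\partial V-T_k)$. We use the arc
$[0,1]\times\{1\}\subset\partial V$ as a base point. The group
$\pi_1(\partial V-T_k)$ is generated by the copies $\xi_j'$ and $\xi_j''$ of
the loops $\xi_j$ in the faces $\{0\}\times D$ and $\{1\}\times D$, while
$\pi_1(V-T_k)$ is free on the $\xi_j'$. Since $\gamma_k$ has winding number
$k$, the braid $T_k$ is the $k$-th power of the full twist. The full twist acts
on $\pi_1(D-Z)$ as conjugation by the class of $\partial D$ (see e.g.\
\cite[Chapter 1]{Bi}). Hence in $\pi_1(V-T_k)$ we have
\begin{equation}\label{eq:twist}
\xi_j''=(\xi_1'\xi_2'\xi_3'\xi_4')^{\pm k}\;\xi_j'\;
(\xi_1'\xi_2'\xi_3'\xi_4')^{\mp k},
\end{equation}
where the sign will not matter. These relations express the remaining
generators in terms of the free basis. So the map
$\pi_1(\partial V-T_k)\to\pi_1(V-T_k)$ is onto, and its kernel is normally
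generated by \eqref{eq:twist}. The same holds after taking the product with
$S^1$.

By van Kampen's theorem, $G_k$ is the quotient of $\pi_1(Y,0)$ by the images of
the relations \eqref{eq:twist}. To read them off, join the base arc to the
origin by the triangle
$\{\Phi(p_t,w):\ t\in[0,1],\ w\in[1,1/\epsilon]\}\subset Y$. Then $\xi_j'$ and
$\xi_j''$ become the two sides of \eqref{eq:slide}, so both become $\mu_j$, and
\eqref{eq:twist} says that $c^k$ commutes with $\mu_j$. For $k=0$ these
relations are trivial, so $\pi_1(Y,0)=G$, and the result follows.
\endproof

\section{Non-isotopic cuspidal curves}

\subsection{The curve $C$}

Consider the homogeneous polynomials
$$f_0=z^{2n},\qquad g_0=\epsilon^{-3}(z^n-x^n-y^n)^3,$$
of degrees $2n$ and $3n$. On $\C^2$ we have $(f_0,g_0)=(1,u^3)$, and so
$f_0^3+g_0^2=u^6+1$. The curve $f_0^3+g_0^2=0$ is smooth in $\C^2$, because
$du$ vanishes only at the origin. We perturb it so as to replace its
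singularities at infinity by cusps.

By the theorems of Bertini and B\'ezout, there are homogeneous polynomials
$f_1,g_1$ of degrees $2n,3n$, as close as we like to $f_0,g_0$, whose zero sets
are smooth and meet transversely in $6n^2$ points. Let
$S=\{f_1^3+g_1^2=0\}\subset\CP^2$. At each of these $6n^2$ points $f_1$ and
$g_1$ give local coordinates, so $S$ has an ordinary cusp there. The rest of
$S$ is the level set $g_1^2/f_1^3=-1$ of a holomorphic function on
$\{f_1\neq0\}$. By Sard's theorem we can make this a regular level, by
multiplying $g_1$ by a constant close to $1$. Then $S$ has no other singular
points.

Choose a closed ball $K'\subset\C^2$ containing $K$ in its interior, and a
smooth function $\chi:\CP^2\to[0,1]$ equal to $0$ on $K$ and to $1$ on a
neighborhood of $\CP^2-\Int K'$. The functions
$$f=f_0+\chi\,(f_1-f_0),\qquad g=g_0+\chi\,(g_1-g_0)$$
are smooth on $\C^3-\{0\}$ and homogeneous of degrees $2n$ and $3n$. Define
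$$C=\{f^3+g^2=0\}\subset\CP^2.$$

\begin{lemma}\label{lem:curve}
If $(f_1,g_1)$ is close enough to $(f_0,g_0)$, then $C$ is an adapted
irreducible symplectic curve of degree $6n$, with $6n^2$ cusps and no other
singular points.
\end{lemma}

\proof
The function $f^3+g^2$ equals $u^6+1$ on $K$. On the compact set $K'$ it is
$C^1$-close to $u^6+1$, which is holomorphic and has $0$ as a regular value. So
at the points of $C\cap K'$ the set $C$ is smooth, with tangent planes close to
complex lines, hence symplectic. Outside $K'$ we have $C=S$. All the cusps of
$S$ lie there, because $f_1$ is close to $1$ on $K'$.

A generic line close to the line at infinity misses $K'$, so it meets $C$
positively in $6n$ points. Thus $C$ has degree $6n$. Finally, two distinct
components of $C$ would have positive area, hence positive degree, and would
therefore meet. This is impossible, since $C$ has a single branch at each of
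its points.
\endproof

\subsection{A representation of the group $G$}

We apply the notation of \S 2.2 to this curve $C$. Consider the matrices
$$a=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\-1&1\end{pmatrix},$$
which satisfy $aba=bab$.

\begin{lemma}\label{lem:rep}
There is a homomorphism $\psi:G\to PSL_2(\Z)$ such that
$\psi(\mu_1)=\psi(\mu_2)=a$ and $\psi(\mu_3)=\psi(\mu_4)=b$.
\end{lemma}

\proof
Let $\Omega=\{(v,t)\in\C^2:\ v^3+t^2\neq0\}$. This is the space of cubics
$X^3+3vX+2t$ with distinct roots, so its fundamental group is the braid group
on three strands. Let $\alpha$ and $\beta$ be the loops in the line $v=1$ along
which $t$ follows the real axis from $\epsilon^{-3}$ to $0$, continues straight
towards $i$ and $-i$ respectively, circles that point counterclockwise, and
comes back. While $t$ is on the segment $[-i,i]$ the three roots lie on the
imaginary axis. The middle root meets one of its neighbors at $t=i$ and the
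other at $t=-i$. So $\alpha$ and $\beta$ are the standard generators:
$$\pi_1(\Omega)=\langle\,\alpha,\beta\mid\alpha\beta\alpha=\beta\alpha\beta\,\rangle.$$
Map this group to $SL_2(\Z)$ by $\alpha\mapsto a$, $\beta\mapsto b$.

Let $M\subset\C^3-\{0\}$ be the preimage of $\CP^2-C$, with base point
$(0,0,1)$. It is a $\C^*$-bundle over $\CP^2-C$, so $G$ is the quotient of
$\pi_1(M)$ by the class of the loop $(0,0,\lambda)$, $|\lambda|=1$. The map
$(f,g):M\to\Omega$ sends this loop to an orbit of the circle action
$(v,t)\mapsto(\lambda^{2n}v,\lambda^{3n}t)$ on $\Omega$. An orbit of a circle
action is central in the fundamental group. Its image in $SL_2(\Z)$ thus
commutes with $a$ and $b$, and equals $\pm I$. Hence the composite
$\pi_1(M)\to\pi_1(\Omega)\to PSL_2(\Z)$ descends to a homomorphism $\psi$ on
$G$.

For $w\in L$ the point $\Phi(p_0,w)$ lies in $K$, and $(f,g)$ sends its lift to
the plane $z=1$ to $(1,w^3)$. Since $\zeta_1^3=\zeta_2^3=i$ and
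$\zeta_3^3=\zeta_4^3=-i$, the four loops $\Phi(p_0,\xi_j)$ are sent to
$\alpha,\alpha,\beta,\beta$.
\endproof

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:sympl} and Lemma \ref{lem:curve}, every $C_k$ is an
irreducible symplectic curve of degree $6n$ whose singular points are $6n^2$
cusps. It remains to find infinitely many non-isomorphic groups among the
$G_k$.

For an odd prime $q$, let $\Gamma_q=PSL_2(\Z/q)$, and let $h_q(k)$ be the
number of homomorphisms $G_k\to\Gamma_q$. This number is finite, since the
complement of a curve has the homotopy type of a finite complex. By Proposition
\ref{prop:group}, it counts the homomorphisms $G\to\Gamma_q$ for which the
image of $c^k$ commutes with the images of the $\mu_j$. We claim that
\begin{align}
h_q(k)&=h_q(0)\quad\text{if $|\Gamma_q|$ divides $k$},\label{eq:equal}\\
h_q(k)&<h_q(0)\quad\text{if $q$ does not divide $k$}.\label{eq:less}
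\end{align}

In the first case every homomorphism $G\to\Gamma_q$ kills $c^k$, which gives
\eqref{eq:equal}. For \eqref{eq:less}, we show that the reduction of $\psi$
modulo $q$ is not counted by $h_q(k)$. We have
$$a^2b^2=\begin{pmatrix}-3&2\\-2&1\end{pmatrix}=-(I+2N),\qquad
N=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},\qquad N^2=0.$$
So $\psi(c^k)$ is represented by $I+2kN$. Suppose that it commutes with
$\psi(\mu_1)=a$ in $\Gamma_q$. Then $I+2kN$ conjugates $a$ to $\pm a$ modulo
$q$, and the sign is $+$ because $a$ has trace $2\not\equiv-2$. Therefore
$$0\equiv 2k\,(Na-aN)=2k\begin{pmatrix}-1&2\\0&1\end{pmatrix}\pmod q,$$
and $q$ divides $k$. This proves \eqref{eq:less}.

Now put $k_0=1$. Given $k_i$, choose an odd prime $q_i$ that does not divide
it, and put $k_{i+1}=k_i\,|\Gamma_{q_i}|$. For all $j>i$ we get
$$h_{q_i}(k_i)<h_{q_i}(0)=h_{q_i}(k_j).$$
So the groups $G_{k_0},G_{k_1},\dots$ are pairwise non-isomorphic. This proves
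Theorem \ref{thm:main}. Theorem \ref{thm:M} follows, with
$\mathcal{N}=\{6n:\ n\ge3\}$, $\rho_{6n}=6n^2$, $d_{6n}=0$ and
$S_{6n,i}=C_{k_i}$. \qed

\begin{remark}\label{rem:nodes}\rm
To distinguish the groups we used only that the curve is adapted and that its
group has a representation as in Lemma \ref{lem:rep}. Let $C'$ be the union of
$C$ and $r$ generic lines missing $K'$. Then $C'$ is adapted, and $\psi$ can be
composed with the map $\pi_1(\CP^2-C')\to G$. We obtain infinitely many
non-isotopic curves of degree $6n+r$ with $6n^2$ cusps and $6nr+r(r-1)/2$
nodes. In particular, if reducible curves are admitted, Theorem \ref{thm:M}
holds with $\mathcal{N}$ equal to the set of all integers $m\ge18$.
\end{remark}

\begin{remark}\rm
Since $I+2N=b^{-1}a^{-2}b$, the homomorphism $\psi$ induces a surjection from
$G_k$ onto the quotient of $PSL_2(\Z)$ by the relation $a^{2k}=1$. This
quotient is the $(2,3,2k)$ triangle group, so $G_k$ is infinite for $k\ge3$.
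By contrast, the groups of Moishezon's twisted curves of degree $9p(p-1)$ are
finite for $p\ge3$ (see \cite[\S 4.3]{ADK}).
\end{remark}

\end{document}
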